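# STOCHASTIC INTEGRATION FOR BOND MARKETS WITH JUMPS: A CHARACTERIZATION OF THE GENERALIZED INTEGRANDS

Claude

*Autonomous unpublished manuscript*

For an arbitrary family of semimartingales, we describe the closure of the finite-dimensional stochastic integrals by a necessary and sufficient condition on the predictable characteristics. The resulting integral is a topological isomorphism, and it is linear in the integrator as well as in the integrand. We apply it to optional decomposition and super-replication in a bond market with jumps, and we compare it with earlier constructions.

**1. Introduction.** A bond market contains a continuum of assets, and a limit of gains from finite portfolios need not come from a finite portfolio. De Donno and Pratelli [7, 8] therefore introduced *generalized integrands*, whose values are unbounded linear functionals. Their main result ([7], Theorem 2.4) extends a theorem of Mémin [19]: if a family $\mathbf S$ of semimartingales depends continuously on its parameter, the generalized integrals form a closed set in the Émery topology. Integrability is defined there by the existence of a convergent approximating sequence, so it cannot be tested on the integrand. They also point out that their integral is not linear in $\mathbf S$.

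Explicit descriptions are known in special cases. Cherny and Shiryaev [3] treat finitely many semimartingales, and Mikulevicius and Rozovskii [20] treat the locally square integrable integrals of a cylindrical martingale. The closest result is due to Kardaras [16]. He describes the closure for any family of *continuous* semimartingales whose drifts satisfy a structural condition, and he deduces an optional decomposition theorem.

The purpose of this paper is to describe the closure with no assumption on the index set, the jumps or the drifts. At each point $(\omega,t)$, the characteristics of $\mathbf S$ relative to an increasing process $A$ define an infinitely divisible law $\mu_{\omega,t}$. We show that the closure is generated exactly by the predictable processes $\mathbf H$ such that $\mathbf H_{\omega,t}$ is a *Lusin functional* for $\mu_{\omega,t}$ and

$$\int_0^T\varphi\big(\mathbf H_t(\mu_t)\big)\,dA_t<\infty .$$

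Here $\varphi$ is an explicit function of the Lévy triplet of a law on $\mathbb R$. The same expression describes the Émery topology.

Section 2 contains this characterization (Theorem 2.4). We also prove there that the integral is bilinear and associative, that it is invariant under equivalent changes of probability, and that its jumps are $\mathbf H(\Delta\mathbf S)$.

In Section 3 we prove the optional decomposition theorem and the super-replication duality for arbitrary families with jumps. An example shows that the duality stated in [7], Theorem 3.1, fails with the notion of admissibility used there.

In Section 4 we relate our results to the earlier theories.

**2. Definitions and main results.** We work on $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},\mathbb P)$ under the usual conditions, and $\mathcal P$ is the predictable $\sigma$-field. Increasing processes are adapted, càdlàg, finite and null at $0$. Localizing sequences reach $T$ stationarily. Standard facts of stochastic calculus are taken from [10, 13].

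Let $\mathcal S$ be the space of semimartingales null at $0$, with the Émery topology [11]. Thus $Y^n\to0$ if $\sup_t|(g^n\cdot Y^n)_t|\to0$ in probability for all predictable $g^n$ with $|g^n|\le1$. This space is complete and metrizable, and it is unchanged by an equivalent change of probability.

Let $\mathbf S=(S^i)_{i\in I}$ be any family in $\mathcal S$; initial values play no role and are always subtracted. The space $E=\mathbb R^I$ has the product topology and the product $\sigma$-field $\mathcal E$. Its dual $E'$ is spanned by the evaluations $\delta_i$. We write $\mathcal U$ for the set of linear functionals $k$ defined on a subspace $\operatorname{Dom}k$ of $E$. A sum of functionals is defined on the intersection of their domains. A limit of functionals is defined wherever it exists in $\mathbb R$.

A *simple integrand* is a finite sum $H=\sum h^i\delta_i$ with bounded predictable coefficients, and $H\cdot\mathbf S=\sum h^i\cdot S^i$. We denote by $\mathcal I(\mathbf S)$ the closure in $\mathcal S$ of the simple integrals. It is a vector space, stable under integration of bounded predictable processes.

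Lévy triplets and characteristics refer to the truncation $\chi(y)=(y\wedge1)\vee(-1)$, applied to each coordinate. For an infinitely divisible law $\lambda$ on $\mathbb R$ with triplet $(b,c,F)$, put

$$\varphi(\lambda)=|b|+c+\int\chi^2\,dF .$$

Clearly $\varphi(\lambda^{*s})=s\varphi(\lambda)$. By the convergence criterion for infinitely divisible laws ([13], VII.2.9), $\varphi$ is weakly continuous, and $\varphi(\lambda_n)\to0$ if and only if $\lambda_n\to\delta_0$.

We write $\varphi(\xi)$ for the value of $\varphi$ at the law of $\xi$. If the pair $(\xi,\eta)$ is infinitely divisible, then

$$\varphi(\xi\pm\eta)\le4\varphi(\xi)+4\varphi(\eta).\tag{2.1}$$

Indeed, $\chi^2(y+z)$ and $|\chi(y+z)-\chi(y)-\chi(z)|$ are both at most $2\chi^2(y)+2\chi^2(z)$.

For $Y\in\mathcal S$ with characteristics $(B^Y,\langle Y^c\rangle,\nu^Y)$, define the predictable increasing process

$$R(Y)=\operatorname{Var}(B^Y)+\langle Y^c\rangle+\chi^2*\nu^Y .$$

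The following scalar fact is essentially known [18, 19]. We prove it for completeness.

LEMMA 2.1. *$Y^n\to0$ in $\mathcal S$ if and only if $R(Y^n)_T\to0$ in probability.*

PROOF. Write $Y=B^Y+M+D$, where $D=\sum(\Delta Y-\chi(\Delta Y))$ and $M$ is a local martingale. The process $G=\langle Y^c\rangle+\chi^2*\nu^Y$ dominates both $\langle M\rangle$ and the compensator of the number of jumps of $D$. For predictable $g$ with $|g|\le1$, Lenglart's inequality gives

$$\mathbb P\Big(\sup_t|(g\cdot M)_t|\ge\varepsilon\Big)+\mathbb P(D\not\equiv0)\le\delta\varepsilon^{-2}+\delta+2\,\mathbb P(G_T\ge\delta).$$

So $G^n_T\to0$ in probability implies $M^n+D^n\to0$ in $\mathcal S$. This proves sufficiency.

Conversely, let $Y^n\to0$, so that $[Y^n]_T\to0$ in probability. The process $G^n$ is the compensator of $\langle Y^{n,c}\rangle+\sum\chi^2(\Delta Y^n)$, whose jumps are at most $1$. Let $\tau_n$ be the first time the latter process reaches $1$, or $T$ if it never does. Then $\mathbb P(\tau_n<T)\to0$ and $\mathbb E[G^n_{\tau_n}]\le\mathbb E[2\wedge[Y^n]_T]\to0$. Hence $G_T^n\to0$ in probability, and the first part gives $B^{Y^n}\to0$ in $\mathcal S$. Integrating the sign of $dB^{Y^n}$ yields $\operatorname{Var}(B^{Y^n})_T\to0$. □

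DEFINITION 2.1. Let $\mathbf X=(X^j)_{j\in J}$ be a countable family in $\mathcal S$. A *clock* for $\mathbf X$ is a predictable increasing process $A$ such that $dR(X^j)\ll dA$ for all $j$. Each finite subfamily then has characteristics $b\cdot A$, $c\cdot A$ and $F_t(dx)\,dA_t$. The *tangent law* of $\mathbf X$ is the predictable kernel $\mu_{\omega,t}$ on $\mathbb R^J$ whose finite-dimensional marginals are the infinitely divisible laws with triplets $(b,c,F)_{\omega,t}$.

A clock exists: take $\sum a_jR(X^j)$ with sufficiently small constants $a_j>0$. "Almost every $(\omega,t)$" refers to the finite measure

$$m(\Gamma)=\mathbb E\Big[(1+A_T)^{-1}\int_0^T\mathbf 1_\Gamma\,dA\Big],\qquad\Gamma\in\mathcal P .$$

By uniqueness of the characteristics, the countably many marginals are consistent outside a null set. So $\mu$ exists by Kolmogorov's theorem, and it is unique a.e. We write $m\otimes\mu$ for the measure $m(d\omega,dt)\,\mu_{\omega,t}(dx)$.

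We shall constantly use the rule for the characteristics of a stochastic integral ([13], IX.5.3), in the following form. If $(H^l)$ is a countable family of simple integrands, then $A$ is a clock for $(H^l\cdot\mathbf X)_l$. The tangent law of this family is the image of $\mu_{\omega,t}$ under $(H^l_{\omega,t})_l$.

DEFINITION 2.2. Let $J$ be countable and let $k$ be a linear functional on a subspace of $\mathbb R^J$. Denote by $\mathcal K(k)$ the family of nonempty, compact, convex, symmetric subsets of $\operatorname{Dom}k$ on which $k$ is continuous. We call $k$ *Lusin* for a probability $\mu$ if

$$\sup_{K\in\mathcal K(k)}\mu(K)=1 .$$

Its law under $\mu$ is then denoted by $k(\mu)$.

This notion is classical (see, e.g., [24]), as are parts (b) and (c) below. The proof of (d) adapts an argument of Montgomery-Smith [21].

LEMMA 2.2. (a) *The Lusin functionals for $\mu$ are stable under linear combinations, and they are Lusin for every $\nu\ll\mu$. If $k$ is Lusin for the laws of two random vectors $\xi$ and $\eta$, then it is Lusin for the average of these laws and for the law of $\alpha\xi+\beta\eta$, for all $\alpha,\beta\in\mathbb R$.*

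(b) *A Lusin functional for $\mu$ is a limit in $\mu$-probability of continuous linear functionals.*

(c) *If continuous linear functionals $h_n$ converge $\mu$-a.s., then $\lim h_n$ is Lusin for $\mu$.*

(d) *If $\mu$ is infinitely divisible and $k$ is Lusin for $\mu$, then $k$ is Lusin for $\mu^{*s}$ and $k(\mu^{*s})=k(\mu)^{*s}$, for every $s\ge0$.*

PROOF. (a) The first sentence follows by intersecting compact sets and by absolute continuity. For the second, it suffices that $\mathcal K(k)$ be stable under scalar multiples, which is clear, and under sums. Addition $K_1\times K_2\to K_1+K_2$ is a continuous surjection of compact spaces, hence a quotient map. Since $k(x+y)=k(x)+k(y)$ is continuous on $K_1\times K_2$, the functional $k$ is continuous on $K_1+K_2$.

(b) Let $K\in\mathcal K(k)$ and $\varepsilon>0$. The graph of $k|_K$ is compact and convex, and it does not contain $(0,\varepsilon)$. By separation there are a continuous linear functional $g$ and a number $a$ with $g+ak<a\varepsilon$ on $K$. Evaluation at $0$ gives $a>0$. By symmetry, $|k+g/a|<\varepsilon$ on $K$.

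(c) By Egorov's theorem and tightness, $(h_n)$ converges uniformly on a compact set of measure close to $1$. It then converges uniformly on the closed convex symmetric hull of that set, which is compact.

(d) By (a), it suffices to prove the Lusin property for $s\le1$. Let $K\in\mathcal K(k)$ satisfy $\mu(K)>1-\varepsilon$, with $\varepsilon<1/3$. Since $\mu=\mu^{*s}*\mu^{*(1-s)}$, there are points $a_s$ such that

$$\mu^{*s}(a_s+K)>1-\varepsilon,\qquad a_1=0 .$$

Three events of probability greater than $2/3$ intersect. Applying this to two independent vectors and their sum, we get $a_s+a_t-a_{s+t}\in3K$ whenever $s+t\le1$.

Let $h$ be a continuous linear functional with $|h|\le1$ on $K$. The laws $h(\mu)^{*s}$, $s\le1$, are tight, so $M=\sup_s|h(a_s)|$ is finite. For $s\le1/2$ we have $|h(a_s)|\le(M+3)/2$. For $s>1/2$ we have $|h(a_s)|\le3+|h(a_{1-s})|$. Hence $M\le9$. The bipolar theorem gives $a_s\in9K$, and so $\mu^{*s}(10K)>1-\varepsilon$.

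The identity of laws holds for continuous functionals. It extends to $k$ by (b), applied to $(\mu+\mu^{*s})/2$. □

By (b), finitely many Lusin functionals for an infinitely divisible law are jointly infinitely divisible. In particular, (2.1) applies to them.

We call a $\mathcal U$-valued process $\mathbf H$ *predictable* if the set $\{(\omega,t,x):x\in\operatorname{Dom}\mathbf H_{\omega,t}\}$ belongs to $\mathcal P\otimes\mathcal E$ and $\mathbf H_{\omega,t}(x)$ is measurable on it. Limits of simple integrands are predictable. A predictable process and its domain automatically depend only on the coordinates in some countable set $J\subset I$. We then regard $\mathbf H_{\omega,t}$ as a functional on $\mathbb R^J$, and we put $\mathbf S^J=(S^j)_{j\in J}$.

DEFINITION 2.3. Let $\mathbf H$ be predictable and depend only on the countable set $J$. Let $A$ be a clock for $\mathbf S^J$, with tangent law $\mu$. We say that $\mathbf H$ is *Lusin for $\mathbf S$* if $\mathbf H_{\omega,t}$ is Lusin for $\mu_{\omega,t}$ a.e. In that case we set

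$$\varrho_{\mathbf S}(\mathbf H)=\int_0^T\varphi\big(\mathbf H_t(\mu_t)\big)\,dA_t .$$

We denote by $L(\mathbf S)$ the set of such processes with $\varrho_{\mathbf S}(\mathbf H)<\infty$ a.s.

The function under the integral is predictable, because $\mathbf H(\mu)$ is a predictable kernel and $\varphi$ is continuous. For simple $H$ we have $\varrho_{\mathbf S}(H)=R(H\cdot\mathbf S)_T$.

LEMMA 2.3. (a) *The Lusin property and $\varrho_{\mathbf S}(\mathbf H)$ do not depend on the choice of $J$ and $A$.*

(b) *If $\varrho_{\mathbf S}(\mathbf H^n)\to0$ in probability, then $\mathbf H^n\to0$ in $m\otimes\mu$-measure, for any common choice of $J$ and $A$.*

PROOF. (a) Two clocks are dominated by their sum, so we may assume $dA=a\,dA'$. The tangent law for $A'$ is then $\mu^{*a}$. On $\{a>0\}$ we apply Lemma 2.2(d) in both directions. On $\{a=0\}$ the tangent law is $\delta_0$, for which every functional is Lusin and $\varphi$ vanishes.

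Now enlarge $J$, using a clock for the larger family. The law of $\mathbf H$ does not change. The required compact sets are obtained in one direction by multiplying by a large compact box. In the other direction they are obtained by projection, which is a quotient map on compact sets.

(b) We have

$$\int1\wedge\varphi(\mathbf H^n(\mu))\,dm\le\mathbb E[1\wedge\varrho_{\mathbf S}(\mathbf H^n)]\to0 .$$

So every subsequence has a further subsequence along which $\mathbf H^n(\mu)\to\delta_0$ a.e. We conclude by dominated convergence. □

The integral can now be specified without reference to an approximating sequence.

DEFINITION 2.4. Let $\mathbf H$ be Lusin for $\mathbf S$ and let $Y\in\mathcal S$. We write $dY=\mathbf H(d\mathbf S)$ if, for some countable $J$ on which $\mathbf H$ depends and some clock, the tangent law of $(\mathbf S^J,Y)$ is a.e. carried by the graph $\{(x,y):y=\mathbf H_{\omega,t}(x)\}$.

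THEOREM 2.4. *Let $\mathbf S$ be an arbitrary family of semimartingales.*

(a) *Let $\mathbf H$ be Lusin for $\mathbf S$. The equation $dY=\mathbf H(d\mathbf S)$ has a solution if and only if $\varrho_{\mathbf S}(\mathbf H)<\infty$ a.s. The solution is unique, and it satisfies Definition 2.4 for every choice of $J$ and of the clock. We denote it by $\mathbf H\cdot\mathbf S$.*

(b) *The map $\mathbf H\mapsto\mathbf H\cdot\mathbf S$ is linear on $L(\mathbf S)$ and extends the simple integral. Two integrands have the same integral if and only if they agree $m\otimes\mu$-a.e. Moreover,*

$$\mathbf H^n\cdot\mathbf S\to\mathbf H\cdot\mathbf S\ \text{ in }\mathcal S\quad\Longleftrightarrow\quad\varrho_{\mathbf S}(\mathbf H^n-\mathbf H)\to0\ \text{ in probability}.$$

(c) $\{\mathbf H\cdot\mathbf S:\mathbf H\in L(\mathbf S)\}=\mathcal I(\mathbf S)$.

PROOF. *Step 1: approximation.* Let $\mathbf H\in L(\mathbf S)$ depend only on $J$. Enumerate as $h_1,h_2,\dots$ the rational combinations of the $\delta_j$, $j\in J$. By Lemma 2.2(b), the predictable index

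$$l_n(\omega,t)=\min\big\{l:\varphi\big((\mathbf H_{\omega,t}-h_l)(\mu_{\omega,t})\big)<1/n\big\}$$

is finite a.e. The process $H^{n,r}=h_{l_n}\mathbf 1_{\{l_n\le r\}}$ is a simple integrand, and

$$\varrho_{\mathbf S}(\mathbf H-H^{n,r})\le\frac{A_T}{n}+\int_0^T\mathbf 1_{\{l_n>r\}}\,\varphi(\mathbf H(\mu))\,dA .$$

The last term tends to $0$ a.s. as $r\to\infty$. A diagonal choice gives simple integrands $H^n$, using only indices in $J$, with $\varrho_{\mathbf S}(\mathbf H-H^n)\to0$ in probability.

By (2.1) and Lemma 2.1, the sequence $(H^n\cdot\mathbf S)$ is Cauchy. For the same reason, its limit $Y\in\mathcal I(\mathbf S)$ is the same for all simple sequences with $\varrho_{\mathbf S}(\mathbf H-H^n)\to0$. In particular, $Y$ does not depend on $J$.

*Step 2: proof of* (a). Take any clock for $(\mathbf S^J,Y)$, with tangent law $\tilde\mu$. The process $Y-H^n\cdot\mathbf S$ is the integral of the simple integrand $(x,y)\mapsto y-H^n(x)$. Lemmas 2.1 and 2.3 therefore give

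$$H^n(x)\to y\quad\text{in }m\otimes\tilde\mu\text{-measure}.\tag{2.2}$$

Lemma 2.3 also gives $H^n(x)\to\mathbf H(x)$ in measure. Hence $y=\mathbf H(x)$ a.e., that is, $dY=\mathbf H(d\mathbf S)$.

Conversely, let $\mathbf H$ be Lusin for $\mathbf S$ and suppose that $dY'=\mathbf H(d\mathbf S)$. The tangent law of $Y'$ is $\mathbf H(\mu)$, so

$$\varrho_{\mathbf S}(\mathbf H)=R(Y')_T<\infty .\tag{2.3}$$

With $H^n$ as in Step 1, we have in the same way $R(Y'-H^n\cdot\mathbf S)_T=\varrho_{\mathbf S}(\mathbf H-H^n)\to0$. Thus $Y'=Y$.

*Step 3: proof of* (b). Simple integrals satisfy Definition 2.4. Under the tangent law of $(\mathbf S^J,\mathbf H\cdot\mathbf S,\mathbf G\cdot\mathbf S)$, the last two coordinates equal $\mathbf H(x)$ and $\mathbf G(x)$. Linearity follows from this, Lemma 2.2(a) and part (a). The other assertions follow from (2.3) and Lemma 2.1.

*Step 4: proof of* (c). One inclusion was obtained in Step 1. Let $Y=\lim H^n\cdot\mathbf S$ with $H^n$ simple, and let $J$ be the set of indices that they use. Then (2.2) holds, and along a subsequence the convergence holds $m\otimes\tilde\mu$-a.e. Let $\mathbf H$ be the limit of this subsequence. By Fubini's theorem and Lemma 2.2(c), $\mathbf H$ is Lusin for $\mathbf S$ and its graph carries $\tilde\mu$ a.e. By (a), $\mathbf H\in L(\mathbf S)$ and $Y=\mathbf H\cdot\mathbf S$. □

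REMARK 2.1. For countable $I$, let $\Lambda_{\omega,t}$ be the closure of $E'$ in $L^0(\mu_{\omega,t})$. Consider a jointly measurable function $g$ such that $g_{\omega,t}\in\Lambda_{\omega,t}$ a.e. and $\int_0^T\varphi(g(\mu))\,dA<\infty$ a.s. Step 1 applies to $g$, and a subsequence as in Step 4 shows that $g$ agrees a.e. with an element of $L(\mathbf S)$. So $\mathcal I(\mathbf S)$ is isomorphic to the space of all such sections of $\Lambda$. For general $I$, it is the union of the spaces $\mathcal I(\mathbf S^J)$ with $J$ countable.

Working with Lusin representatives gives the usual rules of calculus.

THEOREM 2.5. (a) *If $\mathbf H\in L(\mathbf S_1)\cap L(\mathbf S_2)$ and $\alpha,\beta\in\mathbb R$, then $\mathbf H\in L(\alpha\mathbf S_1+\beta\mathbf S_2)$ and*

$$\mathbf H\cdot(\alpha\mathbf S_1+\beta\mathbf S_2)=\alpha\,\mathbf H\cdot\mathbf S_1+\beta\,\mathbf H\cdot\mathbf S_2 .$$

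(b) *The set $L(\mathbf S)$ and the integral are the same under every $\mathbb Q\sim\mathbb P$.*

(c) *If $\mathbf H\in L(\mathbf S)$, then $\Delta\mathbf S\in\operatorname{Dom}\mathbf H$ and $\Delta(\mathbf H\cdot\mathbf S)=\mathbf H(\Delta\mathbf S)$ outside an evanescent set.*

(d) *Let $\mathbf H^l\in L(\mathbf S)$ for $l\ge1$, let $\mathbf Y=(\mathbf H^l\cdot\mathbf S)_l$, and let $\mathbf G\in L(\mathbf Y)$. Then $x\mapsto\mathbf G((\mathbf H^l(x))_l)$, on its natural domain, belongs to $L(\mathbf S)$ and has integral $\mathbf G\cdot\mathbf Y$.*

PROOF. (a) Let $(x_1,x_2,y_1,y_2)$ be the coordinates under the tangent law of $(\mathbf S_1^J,\mathbf S_2^J,\mathbf H\cdot\mathbf S_1,\mathbf H\cdot\mathbf S_2)$. By Lemma 2.2(a), $\mathbf H$ is a.e. Lusin for the law of $\alpha x_1+\beta x_2$. Moreover, $\mathbf H(\alpha x_1+\beta x_2)=\alpha y_1+\beta y_2$ a.e. Apply Theorem 2.4(a).

(b) Write the density process of $\mathbb Q$ as $Z_0\,\mathcal E(N)$, where $\mathcal E(N)$ is the stochastic exponential of a local martingale with $\Delta N>-1$. Let $\mathbf H\in L(\mathbf S)$ under $\mathbb P$. Take a process $A$ which is a clock for $(\mathbf S^J,\mathbf H\cdot\mathbf S,N)$ under both probabilities, and denote by $z$ the coordinate of $N$. Girsanov's theorem ([13], III.3.24) gives the $\mathbb Q$-triplet of each finite subfamily containing $N$:

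$$b'_j=b_j+c_{jN}+\int\chi(x_j)\,z\,dF,\qquad c'=c,\qquad F'=(1+z)F .\tag{2.4}$$

Fix $(\omega,t)$ outside a null set. On an auxiliary space, take a Lévy process with countably many coordinates whose law at time $1$ is $\mu^{\mathbb P}_{\omega,t}$. Its coordinate $\zeta$ corresponding to $N$ is centered and has jumps greater than $-1$. Hence $\mathcal E(\zeta)$ is a strictly positive true martingale ([5], Proposition 8.23).

Under the probability with density $\mathcal E(\zeta)_1$, Girsanov's theorem gives the auxiliary process the constant triplets (2.4). Its law at time $1$ is therefore $\mu^{\mathbb Q}_{\omega,t}$. Thus the two tangent laws are equivalent a.e. The Lusin property and the graph property are preserved, and Theorem 2.4(a) applies under $\mathbb Q$.

(c) Let $\mathbf X=(\mathbf S^J,\mathbf H\cdot\mathbf S)$, with tangent law $\tilde\mu$, and number its coordinates. The sets $D_n=\{x:\max_{j\le n}|x_j|>1/n\}$ exhaust the complement of the origin. The number of jumps of $\mathbf X$ in $D_n$ is locally bounded, and its compensator is absolutely continuous with respect to $A$. So the jump measure of $\mathbf X$ has a compensator $F_t(dx)\,dA_t$ with $F(D_n)<\infty$ a.e. Away from the origin, the projections of $F$ are the finite-dimensional Lévy measures.

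Splitting off a compound Poisson factor with Lévy measure $F|_{D_n}$, we obtain a probability $\nu$ such that

$$\tilde\mu\ge e^{-F(D_n)}\big(\nu+\nu*F|_{D_n}\big).$$

The graph $\Gamma_{\omega,t}$ of $\mathbf H_{\omega,t}$ is a linear space which carries $\tilde\mu$. It therefore carries $\nu$ and $\nu*F|_{D_n}$, and hence also $F|_{D_n}$. Consequently

$$\mathbb E\sum_t\mathbf 1_{\{\Delta\mathbf X_t\notin\Gamma_t\}}=\mathbb E\int_0^TF_t(\Gamma_t^c)\,dA_t=0 .$$

(d) Under the tangent law of $(\mathbf S^J,\mathbf Y,\mathbf G\cdot\mathbf Y)$, the coordinates satisfy $y_l=\mathbf H^l(x)$ and $z=\mathbf G(y)$. This gives the graph property. For the Lusin property, fix $(\omega,t)$. Choose $K_l\in\mathcal K(\mathbf H^l)$ and $K\in\mathcal K(\mathbf G)$ with probabilities greater than $1-\varepsilon2^{-l}$ and $1-\varepsilon$, respectively. The set

$$\Big\{x\in\bigcap_lK_l:(\mathbf H^l(x))_l\in K\Big\}$$

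is compact, convex and symmetric. Its probability exceeds $1-2\varepsilon$, and the composite functional is continuous on it. □

By a theorem of Ansel and Stricker [1], an integral of finitely many local martingales which is bounded below is a local martingale. This fails for infinite families ([7], Example 2.1). We can say exactly which integrands keep the property.

COROLLARY 2.6. *Let $\mathbf H\in L(\mathbf S)$, and suppose that $\mathbf H\cdot\mathbf S$ is bounded below. Then $\mathbf H\cdot\mathbf S$ is a local martingale if and only if, a.e.,*

$$\mathbf H_{\omega,t}\in L^1(\mu_{\omega,t})\qquad\text{and}\qquad\int\mathbf H_{\omega,t}\,d\mu_{\omega,t}=0 .$$

*It is a supermartingale if and only if the same holds with "$\le0$".*

PROOF. The tangent law of $\mathbf H\cdot\mathbf S$ is $\mathbf H(\mu)$. A law with triplet $(b,c,F)$ has a mean if and only if $\int_{|y|>1}|y|\,dF<\infty$, and the mean is then $b+\int(y-\chi(y))\,dF$. So the conditions are the drift conditions which characterize $\sigma$-martingales and $\sigma$-supermartingales ([14], Section 3). Such processes, when bounded below, are local martingales and supermartingales, respectively [1, 14]. □

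The next example shows that the Lusin property cannot be relaxed in either of two natural ways.

EXAMPLE 2.1. Let $W$ be a Brownian sheet and $\Pi$ an independent Poisson sheet. Put

$$S^u_t=W(t,u)+\Pi(t,u)\quad(0\le u\le1),\qquad Y_t=\Pi(t,1).$$

Whenever $x$ agrees on the rationals with a càdlàg function having finitely many jumps, let $k(x)$ be the sum of these jumps. Then $k$ is a measurable linear functional, and its graph carries the tangent law of $(\mathbf S,Y)$ for the clock $A_t=t$.

Every $h\in E'$ acts under this law as $\int g\,dx$ for a step function $g$. Hence

$$\varphi(y-h(x))\ge\int_0^1\big(g^2+\chi^2(1-g)\big)\,du\ge\tfrac12 .$$

So $R(Y-H\cdot\mathbf S)_T\ge T/2$ for all simple $H$, and $Y\notin\mathcal I(\mathbf S)$. Thus Theorem 2.4(c) would fail for merely measurable functionals.

Moreover, $k=0$ a.e. for the integrator $W$, and $k=\delta_1$ a.e. for the integrator $\Pi$. Thus Theorem 2.5(a) would fail if we only required a.e. equality with a Lusin functional.

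**3. Super-replication in the bond market.** In this section $\mathcal F_0$ is trivial and $\mathcal F=\mathcal F_T$. The family $\mathbf S$ is still arbitrary. In a bond market, $S^u=\overline P(\cdot,u)-\overline P(0,u)$, where $\overline P(\cdot,u)$ is the discounted price of the bond with maturity $u$.

Let $\mathcal M_e$ be the set of equivalent probabilities under which every $S^i$ is a local martingale. Let $\mathcal Z$ be the convex set of *deflators*. These are the strictly positive local martingales $Z$ with $Z_0=1$ such that every $ZS^i$ is a local martingale. For $Z=\mathcal E(L)$, the last condition says that every $S^i+[S^i,L]$ is a local martingale. Hence deflators can be pasted at stopping times, and $Z(H\cdot\mathbf S)$ is a local martingale for every simple $H$.

We write $C^p$ for the compensator of $C$. *Forward convex combinations* of a sequence $(C^n)$ are elements $\bar C^n\in\operatorname{conv}(C^n,C^{n+1},\dots)$. Tangent laws give the following compactness result in the Émery topology.

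LEMMA 3.1. *Let $C^n$ be locally integrable increasing processes with $d(C^n)^p\le dB$, where $B$ is a predictable increasing process. Then some forward convex combinations of $(C^n)$ converge in $\mathcal S$ to an increasing process.*

PROOF. Let $C$ be increasing and locally integrable, with continuous part $C'$. Then $B^C=C'+\chi*\nu^C$ and $C^p=C'+y*\nu^C$, so $dR(C)\le2\,dC^p$. Thus $B$ is a clock for the family $(C^n)$.

Under the tangent law, each coordinate $z_n$ has the law of a subordinator at time $1$, with mean $d(C^n)^p/dB\le1$. The same is true of every convex combination $z$ of these coordinates, and $\varphi(z)\le2$.

The sequence $(z_n)$ is bounded in $L^1(m\otimes\mu)$. By Komlós' theorem, some forward convex combinations $\bar z_n$ converge a.e. to a finite limit. Then $\varphi(\bar z_n-\bar z_l)\to0$ a.e. as $n,l\to\infty$, and these functions are bounded by $16$ because of (2.1). Dominated convergence gives $R(\bar C^n-\bar C^l)_T\to0$ a.s. We conclude by Lemma 2.1. □

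The next theorem is known for finite $I$ [12, 17, 25] and for continuous $\mathbf S$ [16]. The use of separation and convex combinations in this problem goes back to [9, 17]. The last step of the proof is a convex compactness argument in the spirit of [27].

THEOREM 3.2. *Assume that $\mathcal Z\ne\emptyset$, and let $V\ge0$ be adapted and càdlàg. The following are equivalent:*

(i) *$ZV$ is a supermartingale for every $Z\in\mathcal Z$.*

(ii) *$V=V_0+\mathbf H\cdot\mathbf S-C$, where $C$ is increasing, $\mathbf H\in L(\mathbf S)$, and $Z(V_0+\mathbf H\cdot\mathbf S)$ is a supermartingale for every $Z\in\mathcal Z$.*

PROOF. For an increasing process $C$ we have

$$Z(V+C)=ZV+C_-\cdot Z+\int Z\,dC .\tag{3.1}$$

Under (ii), this identity and $ZV\ge0$ show that $\int Z\,dC$ is locally integrable. So $ZV$ is a nonnegative local supermartingale, and (i) holds.

Assume (i). For $\mathcal Y\subset\mathcal Z$, let $\mathcal D(\mathcal Y)$ be the set of increasing processes $C$ such that $V-V_0+C\in\mathcal I(\mathbf S)$ and $Z(V+C)$ is a supermartingale for all $Z\in\mathcal Y$. This set is convex, and it is closed in $\mathcal S$ by Fatou's lemma. By Theorem 2.4(c), we must show that $\mathcal D(\mathcal Z)\ne\emptyset$.

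*Step 1: an integrable case.* Suppose that $1\in\mathcal Z$ and that $V=V_0+M-B$, where $M$ belongs to the martingale space $\mathcal H^1$ and $B$ is predictable, increasing and integrable. We show that $\mathcal D(\mathcal Y)\ne\emptyset$ when $\mathcal Y$ is the set of bounded deflators.

Let $A=B+e^{-R(M)}\cdot R(M)$, which is an integrable clock for $M$. Let $\mathbb B$ be the Banach space of processes $U=M'+u\cdot A$, with $M'\in\mathcal H^1$ null at $0$ and $u\in L^1(\mathcal P,d\mathbb P\,dA)$. Let $\mathcal G$ be the space of simple integrals that lie in $\mathcal H^1$, and let $\mathcal C$ be the cone of increasing processes in $\mathbb B$. We claim that

$$V-V_0\in\overline{\mathcal G-\mathcal C}\quad\text{in }\mathbb B.\tag{3.2}$$

Suppose not. By the Hahn–Banach theorem and the duality of $\mathcal H^1$ and $BMO$, there is a functional

$$\ell(U)=\mathbb E\big[[N,M']_T\big]+\mathbb E\int_0^Tau\,dA$$

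such that $\ell=0$ on $\mathcal G$, $\ell\ge0$ on $\mathcal C$ and $\ell(V-V_0)>0$. Here $a$ is bounded and predictable. The martingale $N$ is in $BMO$ and null at $0$, so it is square integrable and has bounded jumps.

The predictable projection of $\Delta N$ vanishes. Hence

$$\ell(C)=\mathbb E\int_0^T(\Delta N+a)\,dC\ge0,\qquad C\in\mathcal C.\tag{3.3}$$

The choice $C=\mathbf 1_{\{a<0\}}\cdot A$ shows that we may take $a\ge0$ everywhere.

By the Lebesgue decomposition on $\mathcal P$, there is a predictable set $\Gamma$ which carries $dA$ and satisfies $\mathbf 1_\Gamma\,d\langle N\rangle\ll dA$. Put $N'=\mathbf 1_\Gamma\cdot N$. The process

$$\sum(\Delta N')^2\,\mathbf 1_{\{\Delta N'+a<0\}}$$

belongs to $\mathcal C$, and $\Delta N=\Delta N'$ at its jump times. By (3.3) it vanishes, so $\Delta N'\ge-a$.

Next apply $\ell$ to $\mathbf 1_{\Gamma\cap[0,\tau]}\cdot S^i$, for all stopping times $\tau$ with $(S^i)^\tau\in\mathcal H^1$. This shows that every $[N',S^i]$ is a local martingale. For $\delta>0$, put $L=(a+\delta)^{-1}\cdot N'$. Then $\Delta L>-1$ and $Z=\mathcal E(L)\in\mathcal Z$.

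The predictable finite variation part of $ZV$ is $Z_-\cdot(\langle L,M\rangle-B)$. So (i) gives $d\langle N',M\rangle\le(a+\delta)\,dB$. Since $A$ is a clock for $M$, we have $\mathbf 1_\Gamma\cdot M=M$. Therefore

$$\ell(V-V_0)=\mathbb E\big[[N',M]_T\big]-\mathbb E\int_0^Ta\,dB\le\delta\,\mathbb E[B_T].$$

Letting $\delta\to0$ gives a contradiction, and (3.2) is proved.

Now choose $G^n\in\mathcal G$ and $C^n\in\mathcal C$ such that

$$G^n-C^n=V-V_0+U^n,\qquad\sum_n\|U^n\|_{\mathbb B}<\infty .$$

Let $u^n\cdot A$ be the predictable part of $U^n$. Then $d(C^n)^p\le dB+\sum_l|u^l|\,dA$. By Lemma 3.1, after passing to forward convex combinations we may assume that $C^n\to C$ in $\mathcal S$. We still have $U^n\to0$ in $\mathbb B$, hence in $\mathcal S$. Thus $V-V_0+C=\lim G^n\in\mathcal I(\mathbf S)$.

If $Z\in\mathcal Z$ is bounded, then $Z(V+C^n)+ZU^n=Z(V_0+G^n)$ is a local martingale with integrable supremum, hence a martingale. We have $V+C^n\ge0$ and $Z_tU^n_t\to0$ in $L^1$. Fatou's lemma shows that $Z(V+C)$ is a supermartingale.

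*Step 2: finitely many deflators.* Return to the general case. Let $Z^1,\dots,Z^r\in\mathcal Z$, with average $\bar Z$. Let $(\sigma_n)$ reduce $\bar Z$, and put $d\mathbb P_n=\bar Z_{\sigma_n}\,d\mathbb P$. Then $V^{\sigma_n}$ is a nonnegative $\mathbb P_n$-supermartingale.

Choose $\tau_n'\le\sigma_n$ such that $\mathbb P(\tau'_n<\sigma_n)\le2^{-n}$ and the martingale part of $V^{\tau_n'}$ lies in $\mathcal H^1(\mathbb P_n)$. Put $\tau_0=0$ and $\tau_n=\inf_{l\ge n}\tau'_l$ for $n\ge1$. This is a localizing sequence.

Let $Z'$ be a deflator for $\mathbf S^{\tau_n}$ under $\mathbb P_n$. By pasting, $(Z')^{\tau_n}\bar Z\in\mathcal Z$. So $(Z'V)^{\tau_n}$, and hence $Z'V^{\tau_n}$, is a $\mathbb P_n$-supermartingale. Step 1 therefore applies to $(\mathbb P_n,\mathbf S^{\tau_n},V^{\tau_n})$.

The processes $(Z^j/\bar Z)^{\tau_n}$ are deflators for this stopped market, and they are bounded by $r$. We obtain an increasing process $C^n$ such that $V^{\tau_n}-V_0+C^n\in\mathcal I(\mathbf S)$ and every $(Z^j(V+C^n))^{\tau_n}$ is a $\mathbb P$-supermartingale. Put

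$$C=\sum_{n\ge1}\mathbf 1_{]\tau_{n-1},\tau_n]}\cdot C^n .$$

Then $V-V_0+C\in\mathcal I(\mathbf S)$. On $]\tau_{n-1},\tau_n]$, the difference $C-C^n$ is an $\mathcal F_{\tau_{n-1}}$-measurable constant. So on that interval the increments of $Z^j(V+C)$ and $Z^j(V+C^n)$ differ by those of a local martingale. Hence $Z^j(V+C)$ is a nonnegative local supermartingale, and $C\in\mathcal D(\{Z^1,\dots,Z^r\})$.

*Step 3: all deflators.* Fix $Z^0\in\mathcal Z$, and let $B$ be the increasing process in the Doob–Meyer decomposition of $Z^0V$. If $C\in\mathcal D(\{Z^0\})$, then by (3.1) the process $\tilde C=\int Z^0\,dC$ is locally integrable and $d\tilde C^p\le dB$. Moreover,

$$C=(1/Z^0_-)\cdot\tilde C+[1/Z^0,\tilde C]$$

is a linear function of $\tilde C$, continuous in $\mathcal S$. By Lemma 3.1, every sequence in $\mathcal D(\{Z^0\})$ has convergent forward convex combinations. Together with Step 2, this gives $\mathcal D(\mathcal Y)\ne\emptyset$ for every countable $\mathcal Y$ containing $Z^0$.

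The functional

$$\Psi(C)=-\mathbb E\Big[e^{-C_T}+\int_0^Te^{-C_t}\,dt\Big]$$

is bounded, continuous and strictly concave on increasing processes. By the compactness just proved, it has a unique maximizer $C^{\mathcal Y}$ on each such set $\mathcal D(\mathcal Y)$.

The maximal value does not increase when $\mathcal Y$ is enlarged. Taking the union of a minimizing sequence, we find a countable set $\mathcal Y^*$ for which this value is smallest. Let $Z\in\mathcal Z$. The process $C^{\mathcal Y^*\cup\{Z\}}$ lies in $\mathcal D(\mathcal Y^*)$ and has the same value as $C^{\mathcal Y^*}$. By uniqueness the two coincide. Thus $C^{\mathcal Y^*}\in\mathcal D(\mathcal Z)$. □

We now super-replicate with strategies whose gains are supermartingales under all martingale measures. This requirement is familiar from finite markets [23]. By Corollary 2.6, it is a pointwise condition on the strategy under each of these measures.

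THEOREM 3.3. *Assume that $\mathcal M_e\ne\emptyset$. For $X\in L^0_+$ and $x\ge0$, the following are equivalent:*

(i) $\sup_{\mathbb Q\in\mathcal M_e}\mathbb E_{\mathbb Q}[X]\le x$.

(ii) *There is $\mathbf H\in L(\mathbf S)$ such that $X\le x+(\mathbf H\cdot\mathbf S)_T$, and $x+\mathbf H\cdot\mathbf S$ is a nonnegative supermartingale under every $\mathbb Q\in\mathcal M_e$.*

PROOF. Clearly (ii) implies (i). Assume (i). By Theorem 2.5(b), we may suppose that $\mathbb P\in\mathcal M_e$. As in [17], put

$$V_t=\operatorname*{ess\,sup}_{\mathbb Q\in\mathcal M_e}\mathbb E_{\mathbb Q}[X\mid\mathcal F_t].$$

Fix $\mathbb Q\in\mathcal M_e$. By pasting, the supremum may be restricted to the measures which agree with $\mathbb Q$ on $\mathcal F_t$, and the resulting family is directed upward. Hence $\mathbb E_{\mathbb Q}[V_t\mid\mathcal F_s]\le V_s$ for $s\le t$.

The right limits along the rationals satisfy $V_{t+}\le V_t$. They also dominate every $\mathbb E_{\mathbb Q}[X\mid\mathcal F_t]$, so $V$ has a càdlàg version.

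If $Z\in\mathcal Z$ and $\sigma$ reduces $Z$, then $Z_\sigma$ is the density of an element of $\mathcal M_e$. So $ZV$ is a nonnegative local supermartingale, and Theorem 3.2 applies. Since $V_0\le x$ and $V_T=X$, we obtain (ii). □

In [7], Theorem 3.1, this duality is stated for a smaller class $\mathcal A_x$. Its gains are the limits of simple integrals which are *each* bounded below by $-x$. That class can be too small.

EXAMPLE 3.1. Let $\Omega=\{a,b\}\cup\{1,2,\dots\}$, with $\mathbb P(a)=\mathbb P(b)=1/4$ and $\mathbb P(n)=2^{-n-1}$. Let $T=2$. The $\sigma$-field $\mathcal F_t$ is trivial for $t<1$ and contains all sets for $t\ge1$. Put $\theta(n)=n$ and $\theta(a)=\theta(b)=0$, so that $\mathbb E[\theta]=1$. Define the centered variables

$$\eta_0=\mathbf 1_{\{a\}}-\mathbf 1_{\{b\}}+\theta-1,\qquad\eta_n=\mathbf 1_{\{n\}}-2^{-n-1}\quad(n\ge1).$$

Choose nonzero smooth functions $\psi_n\ge0$, $n\ge0$, with disjoint supports in $(1,2)$ and $\|\psi_n\|_{C^1}\le2^{-n-2}$. Then

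$$\xi(u)=1+\sum_{n\ge0}\psi_n(u)\,\eta_n$$

is of class $C^1$ in $u$ and is at least $1/2$.

Set $P(t,u)=1$ for $t<1$ and $P(t,u)=\xi(u)/\xi(t)$ for $t\ge1$. The bank account is $1/\xi(t)$, and the discounted prices are

$$\overline P(t,u)=1+(\xi(u)-1)\mathbf 1_{\{t\ge1\}} .$$

Assumptions 2.1, 3.1 and 3.2 of [7] hold. The terminal gains of simple strategies are the finite linear combinations of the $\eta_n$.

A martingale measure must center every $\eta_n$, so $\mathcal M_e=\{\mathbb P\}$. The claim $X=\mathbf 1_{\{b\}}$ therefore satisfies (i) with $x=1/4$. In agreement with Theorem 3.3,

$$X=\tfrac14-\tfrac12\eta_0+\tfrac12\sum_{n\ge1}(n-1)\eta_n .$$

Let $\mathbb Q'\ll\mathbb P$ be obtained by moving the mass of $a$ to $b$. Then $\mathbb E_{\mathbb Q'}[\eta_0]=-1/2$, and $\mathbb E_{\mathbb Q'}[\eta_n]=0$ for $n\ge1$. A finite combination which is bounded below has a nonnegative coefficient on $\eta_0$, so its $\mathbb Q'$-mean is at most $0$. By Fatou's lemma, the same holds for the gain of every strategy in $\mathcal A_x$. Super-replication of $X$ within $\mathcal A_x$ thus requires $x\ge\mathbb Q'(b)=1/2$.

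**4. A comparison with earlier approaches.** We begin with the definition of De Donno and Pratelli. Suppose that simple integrands $H^n$ converge to $\mathbf H$ on $\operatorname{Dom}\mathbf H$, that $H^n\cdot\mathbf S\to Y$, and that $\operatorname{Dom}\mathbf H$ carries the tangent law a.e. By Lemma 2.2(c) and (2.2), $\lim H^n$ is an extension of $\mathbf H$ which belongs to $L(\mathbf S)$ and has integral $Y$. Conversely, Step 1 of the proof of Theorem 2.4 shows that every element of $L(\mathbf S)$ becomes a generalized integrand in their sense, with the same integral, after restriction to subspaces of full measure.

Theorem 2.4 therefore contains their closedness theorem. It adds a criterion of integrability, and the uniqueness and convergence of the integrands.

Some condition on the domain is needed for the integrand to determine the integral. Take a single Brownian motion $W$, and let $(D_n)$ enumerate the dyadic subintervals of $[0,T]$. Both $\mathbf 1_{D_n}$ and $1+\mathbf 1_{D_n}$ converge to the functional with domain $\{0\}$. Their integrals converge to $0$ and to $W$, respectively.

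When $I$ is finite, every Lusin functional agrees a.e. with some $h\in\mathbb R^I$, and

$$\varphi(h(\mu))=\Big|h(b)+\int\Big(\chi(h(x))-\sum_ih_i\chi(x_i)\Big)F(dx)\Big|+h^{\top}c\,h+\int\big(h(x)^2\wedge1\big)F(dx).$$

This gives the criterion of Cherny and Shiryaev [3]. The idea of testing integrability on a tangent process with independent increments is developed by Kwapień and Woyczyński [18]. Related criteria exist for cylindrical Lévy processes [2] and for random measures [4, 22]. In those works the values of the integrand are prescribed in advance, as operators or as functions of a space variable. Here the possible values had to be identified as well.

When $\mathbf S$ is continuous, the tangent law is Gaussian, with mean $b$ and covariance $c$. The space $\Lambda$ of Remark 2.1 is then the completion of $E'$ for the form $c(h,h)+h(b)^2$. For a countable family, the structural condition of Kardaras [16] says that

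$$|h(b)|\le\kappa\,c(h,h)^{1/2}\quad(h\in E'),\qquad\int_0^T\kappa^2\,dA<\infty .$$

Under this condition, $\Lambda$ is the reproducing kernel Hilbert space of $c$. By the Cauchy–Schwarz inequality, our criterion then reduces to his, namely the finiteness of the integrated variance. At points where $b$ lies outside that Hilbert space, $\Lambda$ has one more dimension, spanned by the constant $1$.

With jumps, the Hilbert spaces of [16, 20] no longer suffice. For independent standard symmetric $\alpha$-stable processes, $\Lambda$ is $\ell^\alpha$ and the criterion reads $\int_0^T\sum_i|h^i_t|^\alpha\,dt<\infty$. This space is not locally convex when $\alpha<1$. In a one-period model with trivial initial information, $\mathcal I(\mathbf S)$ is the closed span of the price increments in $L^0$, so every closed subspace of $L^0$ occurs.

Kardaras [15] and Cuchiero, Klein and Teichmann [6] study Émery closures of admissible wealth processes with jumps, without describing the integrands. The dual objects in [6] are separating measures, and an example there shows that these can exist when no martingale measure does. Example 3.1 rests on the same distinction, in a market where a martingale measure exists and is unique.

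Two features of generalized strategies remain in the present theory. The integral is not continuous under coordinatewise perturbations of $\mathbf S$ ([7], Example 2.2). The gains also need not determine the position in the bank account, as Taflin [26] showed. This agrees with Theorem 2.4(b): the gains determine $\mathbf H_{\omega,t}$ only up to a $\mu_{\omega,t}$-null set, and the current price curve may lie in such a set.
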